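\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathsf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\BB}{\dot{\mathbb B}}
\newcommand{\cB}{\dot{\mathcal B}}

\begin{document}

\title[A short proof of sharp decay]{A short proof of the sharp decay
characterization for partially dissipative hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the work of Shizuta and Kawashima, small solutions of partially
dissipative hyperbolic systems have been known to decay at parabolic rates.
Shou, Xu and Zhang determined, in critical $L^p$ Besov spaces, exactly which
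data produce a prescribed rate, from above and from below. We give a short
self-contained proof of their theorem, including the global existence result on
which it rests. The system is reduced to two scalar inequalities for the sizes
of the dyadic blocks. Young's inequality then gives global existence,
Gr\"onwall's lemma gives decay, and evaluating the $j$-th block at time $4^{-j}$
gives the converse. No case distinction on the Besov indices is needed. The
argument also improves the rate of convergence to the diffusion profile, and
shows that the high frequencies decay faster than any power of time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
We study small perturbations of a constant equilibrium for the balance laws
\begin{equation}\label{bl}
\partial_tU+\sum_{i=1}^d\partial_iF^i(U)=G(U),\qquad
G(U)=\begin{pmatrix}0\\ g(U)\end{pmatrix}\in\R^{n_1}\times\R^{n_2},
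\end{equation}
where $(t,x)\in\R_+\times\R^d$, and $F^i$, $G$ are smooth on an open convex set
of states. The source acts on the last $n_2$ components only. The others are
damped indirectly, through the flux. Earlier work falls into two groups.

\begin{itemize}
\item \textbf{Sobolev regularity.} Shizuta and Kawashima \cite{SK} found the
coupling condition, called [SK], under which the damping reaches every
component. Together with a dissipative entropy it yields small global solutions
\cite{HN,Y,KY}. Bianchini, Hanouzet and Natalini \cite{BHN} obtained decay
rates and a parabolic approximation from the Green function. Beauchard and
Zuazua \cite{BZ} recast the theory in terms of explicit Lyapunov functionals.

\item \textbf{Critical regularity.} Xu and Kawashima \cite{XK1,XK2} proved
existence and decay in $B^{d/2+1}_{2,1}$. Crin-Barat and Danchin
\cite{CD1,CD2} passed to hybrid spaces, in which the low frequencies may be
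measured in $L^p$. Time-dependent damping is treated in \cite{CSZ}.
\end{itemize}

For parabolic equations, the data that produce an exact algebraic rate were
described in \cite{BS,NS,B}, and the compressible Navier--Stokes system was
treated in \cite{BSXZ}. Shou, Xu and Zhang \cite{SXZ} solved this problem for
\eqref{bl}. They showed that the upper bounds are equivalent to a
$\dot B^{\sigma_1}_{p,\infty}$ condition on the conserved part of the data, and
that two-sided bounds are equivalent to the nondegeneracy of an effective
quantity $\Psi_0$. Our purpose is to prove their theorem more simply.

\subsection{Outline of the results and of the method}
The proof in \cite{SXZ}, the only one we know, compares the solution with that
of the linearized system, after Wiegner \cite{W} and Skal\'ak \cite{Sk}. It
uses a time-weighted functional estimated in three ranges of indices, a weighted
high-frequency estimate in entropy variables, a propagation result for negative
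regularity, an inverse argument with its own three ranges, and several hybrid
product, commutator and composition laws.

We replace these by two scalar inequalities. Let $u_j(t)$ be the size of the
$j$-th dyadic block of the solution for $j<J$, and collect all higher
frequencies in a single quantity $u_J(t)$. Let $a_j$ and $r_j(t)$ be the
corresponding sizes of the data and of the nonlinearity. Then
\begin{equation}\label{intro}
u_j\lesssim\kappa_ja_j+\kappa_j*r_j,\qquad
r_j\lesssim\sum_{k\le J}\omega(j-k)\,u_k\sum_{l\le k}u_l ,
\end{equation}
where $\kappa_j(t)=2^je^{-c4^jt}+e^{-ct}$ and $\omega$ decays geometrically.
The kernels $\kappa_j$ are bounded in $L^2(\R_+)$ uniformly in $j$, and this
drives both existence and decay. The second inequality tolerates the weight
$(1+4^jt)^N$ for every $N$, so all Besov indices are handled at once.

Section~\ref{s2} fixes the hypotheses. Section~\ref{s3} compares the low
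frequencies directly with the diffusion profile. Section~\ref{s4} proves
\eqref{intro} and global existence. Section~\ref{s5} states and proves the
characterization (Theorems~\ref{t1}--\ref{t3}). The appendix contains the one
nonlinear lemma that we need. No result of \cite{SXZ} is used. Besides
elementary harmonic analysis, we quote only the classical local theory of smooth
solutions.

Several ingredients are borrowed. The quantity $\Psi$ and the profile come from
\cite{SXZ}, and our variable $Z$ is a variant of the damped mode of
\cite{CD1,CD2}. The high-frequency functional is of the kind used in
\cite{SK,BZ}. The nonlinear lemma rests on Meyer's telescoping proof
\cite{Me} of Bony's paralinearization theorem. Our weights are frequency
envelopes in the sense of Tao \cite{T}, and are polynomial analogues of the
Gevrey weights of Oliver and Titi \cite{OT}. The use of Gr\"onwall's lemma to
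avoid smallness of the negative norm goes back at least to Xin and Xu
\cite{XX}. Lemma~\ref{char} follows Brandolese \cite{B}. The converse in
Section~\ref{nec} is close to an argument of Chen, Fei, Liu and Wu \cite{CFLW}
for an Oldroyd-B system, which also combines the times $4^{-j}$ with a discrete
convolution inequality.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_q$ for the $L^q(\R^d)$ norm, and
$f*g(t)=\int_0^tf(t-s)g(s)\,ds$. Let $\chi$ be smooth and radial, equal to $1$
for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. Let $S_j$ be the
multiplier with symbol $\chi(2^{-j}\xi)$, and $\Delta_j=S_{j+1}-S_j$. Given
$p\ge2$ and an integer threshold $J<0$, put $p_j=p$ for $j<J$, $p_j=2$ for
$j\ge J$, and
\[
|f|_j=2^{jd/p_j}\|\Delta_jf\|_{p_j},\qquad
\|f\|^\ell_{\sigma}=\sum_{j<J}2^{j\sigma}\|\Delta_jf\|_p,\qquad
\|f\|^h=\sum_{j\ge J}2^j|f|_j .
\]
The space $\BB^\sigma$ consists of the $f=\sum_j\Delta_jf$ with
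$\|f\|_{\BB^\sigma}=\|f\|^\ell_\sigma+\|f\|^h<\infty$. It is the space
$\BB^{\sigma,d/2+1}_{p,2}$ of \cite{SXZ}, with threshold $J_0=J+1$ and an
equivalent norm. As there, the threshold is any sufficiently negative integer.
By Bernstein's inequality, $\BB^{d/p}\hookrightarrow C^1_b$. In the norm of
$\widetilde L^\infty(\BB^\sigma)$, the supremum in time is taken before the sum
over $j$.

Let $f^\ell=S_{J+1}f$. When $\|f\|^h<\infty$, the condition
$f^\ell\in\dot B^s_{p,\infty}$ says that the numbers
$2^{js}\|\Delta_jf\|_p$, $j<J$, are bounded. We write
$f^\ell\in\cB^s_{p,\infty}$ if, in addition, they are bounded below by a
positive constant along a sequence $j_k\to-\infty$ with
$\sup_k|j_k-j_{k+1}|<\infty$.

\section{Entropy and the [SK] condition}\label{s2}

Let $G(\bar U)=0$, and suppose that \eqref{bl} has an entropy $\eta$ in the
sense of \cite{KY}. We need only the following consequences: $\eta''$ is
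positive definite, $\eta''(F^i)'$ is symmetric, and
$-\eta''(\bar U)G'(\bar U)$ is symmetric, nonnegative and of rank $n_2$.
Write $\eta''(\bar U)=M^\top M$ with $M$ lower triangular. Then
$V=(V_1,V_2)=M(U-\bar U)$ solves
\begin{equation}\label{sys}
\partial_tV+\sum_{i=1}^dA^i\partial_iV+LV
=R^0(V)+\sum_{i=1}^d\partial_iR^i(V),\qquad V(0)=V_0=(V_{1,0},V_{2,0}),
\end{equation}
and the following two properties hold, with $H(V)=M^{-\top}\eta''(U)M^{-1}$.
\begin{itemize}
\item[(H1)] The constant matrices $A^i$ are symmetric, and
$L=\operatorname{diag}(0,D)$ with $D$ symmetric positive definite. The maps
$R^0,\dots,R^d$ are smooth and vanish at $0$ together with their first
derivatives. The first $n_1$ components of $R^0$ are zero.
\item[(H2)] There is a smooth, symmetric, positive definite $H(V)$ such that
$H(V)A^i(V)$ is symmetric, where $A^i(V):=A^i-(R^i)'(V)$, and $H(0)L$ is
symmetric and nonnegative.
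\end{itemize}
We work with any system \eqref{sys} that satisfies (H1), (H2) and the remaining
hypothesis of \cite{SXZ}:
\begin{itemize}
\item[(H3)] The upper left blocks $A^i_{11}$ vanish, and the [SK] condition
holds: for $\xi\ne0$, no eigenvector of $\sum_iA^i\xi_i$ lies in $\ker L$.
\end{itemize}
Put $A_{kl}(\xi)=\sum_iA^i_{kl}\xi_i$ and $\sA_{kl}=\sum_iA^i_{kl}\partial_i$.
If $A_{21}(\xi)z=0$, then $(z,0)$ is annihilated by both $L$ and
$\sum_iA^i\xi_i$. Hence (H3) gives
\begin{equation}\label{inj}
|A_{21}(\xi)z|\ge c|\xi||z|.
\end{equation}
So the operator $\cA=\sA_{12}D^{-1}\sA_{21}$ has symbol $-\mathsf a(\xi)$, where
$\mathsf a(\xi)=A_{21}(\xi)^\top D^{-1}A_{21}(\xi)$ is symmetric and
$\mathsf a(\xi)\ge c|\xi|^2$. The effective quantity and the profile are
\begin{equation}\label{prof}
\Psi=V_1-\sA_{12}D^{-1}V_2,\qquad \Psi_0=\Psi|_{t=0},\qquad
V_1^*=e^{t\cA}\Psi_0,\qquad V_2^*=-D^{-1}\sA_{21}V_1^* .
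\end{equation}

\section{Decay theory of linear systems}\label{s3}

\subsection{The diffusive system}

\begin{lemma}\label{heat}
For $1\le q\le\infty$, $j\in\mathbb Z$ and $t\ge0$,
\[
ce^{-C4^jt}\|\Delta_jf\|_q\le\|e^{t\cA}\Delta_jf\|_q
\le Ce^{-c4^jt}\|\Delta_jf\|_q,\qquad
\|\Delta_jV_2^*\|_q\sim2^j\|\Delta_jV_1^*\|_q .
\]
\end{lemma}

\begin{proof}
By scaling, take $j=0$. On the annulus $\frac12\le|\xi|\le3$, repeated use of
\[
\partial_\xi e^{\mp t\mathsf a}
=\mp\int_0^te^{\mp(t-s)\mathsf a}(\partial_\xi\mathsf a)e^{\mp s\mathsf a}\,ds
\]
bounds the derivatives of order $N$ of $e^{-t\mathsf a}$ by
$C_N(1+t)^Ne^{-ct}$, and those of $e^{t\mathsf a}$ by $C_N(1+t)^Ne^{Ct}$. After
a smooth cutoff, these two symbols therefore have kernels of $L^1$ norm
$O(e^{-ct/2})$ and $O(e^{2Ct})$. This gives the first claim. The second follows
from \eqref{prof} and $V_1^*=-\cA^{-1}\sA_{12}V_2^*$.
\end{proof}

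Splitting the sum at $4^j(1+t)=1$, we have
\begin{equation}\label{sum}
\sum_{j<J}2^{js}(1+4^jt)^{-N}\lesssim(1+t)^{-s/2}\qquad(0<s<2N).
\end{equation}

\begin{lemma}\label{char}
Suppose that $q_j=2^{j\sigma_1}\|\Delta_j\Psi_0\|_p$ is bounded for $j<J$, and
let $\sigma>\sigma_1$. Then
\[
\|V_1^*(t)\|^\ell_\sigma+\|V_2^*(t)\|^\ell_{\sigma-1}
\lesssim(1+t)^{-(\sigma-\sigma_1)/2}.
\]
If $\|V_1^*(t)\|^\ell_\sigma\gtrsim t^{-(\sigma-\sigma_1)/2}$ for all large $t$,
then $q_j$ is bounded below along a sequence tending to $-\infty$ with bounded
gaps.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{heat} and \eqref{sum}. At $t=4^{-m}$,
the lower bound and Lemma~\ref{heat} give
\[
\sum_{j<J}2^{(j-m)(\sigma-\sigma_1)}e^{-c4^{j-m}}q_j\ge c_0>0
\]
for all sufficiently negative $m$. For a large $m_0$ independent of $m$, the
terms with $|j-m|>m_0$ contribute at most $c_0/2$. So $q_{j_m}\gtrsim1$ for some
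$j_m$ with $|j_m-m|\le m_0$.
\end{proof}

\subsection{The partially dissipative system with a source}
Here the $R^i$ are regarded as given functions. For $j<J$ put
\[
a_j=2^{-j}|V_{1,0}|_j+|V_{2,0}|_j,\qquad r_j(t)=\sum_{i=0}^d|R^i|_j,\qquad
E_j(t)=e^{-c4^jt},\qquad k_j=4^jE_j+E_0 .
\]
In particular, $E_0(t)=e^{-ct}$.

\begin{prop}\label{low}
Let $c>0$ be small and $J$ sufficiently negative. If $V$ solves \eqref{sys},
$j<J$, and $|V|_j$ and $r_j$ are locally bounded in time, then
\begin{align}
|V_1^*|_j+2^{-j}|V_2^*|_j&\lesssim2^jE_ja_j,\label{l0}\\
2^{-j}|V_1-V_1^*|_j&\lesssim(2^jE_j+E_0)a_j+E_j*r_j,\label{l1}\\
|V_2-V_2^*|_j&\lesssim(8^jE_j+E_0)a_j+k_j*r_j.\label{l2}
\end{align}
\end{prop}

\begin{proof}
Let $(\cN_1,\cN_2)$ be the right-hand side of \eqref{sys}. By (H1),
$|\cN_1|_j\lesssim2^jr_j$ and $|\cN_2|_j\lesssim r_j$. Set
$Z=V_2+D^{-1}\sA_{21}\Psi$. Direct substitution gives
\begin{align*}
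\partial_t\Psi-\cA\Psi&=(\cA\sA_{12}D^{-1}+\sA_{12}D^{-1}\sA_{22})V_2
+\cN_1-\sA_{12}D^{-1}\cN_2,\\
\partial_tZ+DZ&=-(\sA_{22}+\sA_{21}\sA_{12}D^{-1})V_2+\cN_2
+D^{-1}\sA_{21}\partial_t\Psi .
\end{align*}
Let $y=2^j|\Psi|_j+|Z|_j$ and $f=2^jy+r_j$. Then $|V_2|_j\lesssim y$. In the
seminorm $|\cdot|_j$, the first right-hand side is $O(2^jf)$. Hence
$|\partial_t\Psi|_j\lesssim f$, and the second right-hand side is $O(f)$. Also
$2^{-j}|\Psi_0|_j+|Z(0)|_j\lesssim a_j$. Choose $c$ so small that $e^{t\cA}$ on
the $j$-th block and $e^{-tD}$ decay like the squares $E_j^2$ and $E_0^2$. Then
\eqref{l0} holds, and Duhamel's formula gives
\begin{equation}\label{duh}
|\Psi-V_1^*|_j\lesssim2^jE_j^2*f,\qquad
|Z|_j\lesssim E_0^2a_j+E_0^2*f .
\end{equation}
Put $\tilde k=4^jE_j^2+E_0^2$ and $h=k_ja_j+k_j*r_j$. We have shown that
$y\le C_0(h+2^j\tilde k*y)$. Since $e^{-at}*e^{-bt}\le e^{-bt}/(a-b)$ for $a>b$,
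we have, uniformly in $j\le-1$,
\begin{equation}\label{conv}
E_j^2*k_j\lesssim E_j,\qquad E_0^2*k_j\lesssim k_j .
\end{equation}
Thus $\tilde k*h\le C_1h$. Moreover $\|\tilde k\|_{L^1}\le1/c$, and $y$ is
locally bounded. If $2^JC_0\max(C_1,1/c)\le\frac12$, iteration gives
$y\le2C_0h$. Inserting this in \eqref{duh} and using \eqref{conv}, we get
\[
|\Psi-V_1^*|_j\lesssim4^jE_ja_j+2^jE_j*r_j,\qquad
|Z|_j\lesssim(8^jE_j+E_0)a_j+k_j*r_j .
\]
Now \eqref{l1} and \eqref{l2} follow from $|V_2|_j\lesssim h$ and the identities
\[
V_1-V_1^*=(\Psi-V_1^*)+\sA_{12}D^{-1}V_2,\qquad
V_2-V_2^*=Z-D^{-1}\sA_{21}(\Psi-V_1^*).\qedhere
\]
\end{proof}

From now on $J$ is fixed, and constants may depend on it. The estimates
\eqref{l0}--\eqref{l2} remain true if $c$ is decreased.

\section{Global existence}\label{s4}

\begin{theorem}[{\cite[Theorem 4.1]{SXZ}}]\label{t0}
Assume {\rm(H1)--(H3)}, $d\ge1$, and
\begin{equation}\label{p}
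2\le p\le4,\qquad p\le\tfrac{2d}{d-2}\ \text{ if } d\ge5 .
\end{equation}
There is $\varepsilon_0>0$ such that, if
$\cE_0:=\|V_{1,0}\|_{\BB^{d/p-1}}+\|V_{2,0}\|_{\BB^{d/p}}\le\varepsilon_0$,
then \eqref{sys} has a unique solution $V\in C^1(\R_+\times\R^d)$ with
$V_1\in C(\R_+;\BB^{d/p-1})$ and $V_2\in C(\R_+;\BB^{d/p})$. It satisfies
\begin{equation}\label{glob}
\|V_1\|_{\widetilde L^\infty(\BB^{d/p-1})\cap L^1(\BB^{d/p+1})}
+\|V_2\|_{\widetilde L^\infty(\BB^{d/p})\cap L^1(\BB^{d/p})}\lesssim\cE_0 .
\end{equation}
\end{theorem}

We treat all the high frequencies as one block with index $J$. Put
\begin{equation}\label{u}
u_j=|V|_j\ \ (j<J),\qquad u_J=\|V\|^h,\qquad
\beta_j=\sum_{k\le j}u_k,\qquad \beta=\beta_J=\|V\|_{\BB^{d/p}} .
\end{equation}
For $j\ge J$, the block $W=\Delta_jV$ solves
\begin{equation}\label{W}
\partial_tW+\sum_iA^i(V)\partial_iW+LW=F_j:=\Delta_jR^0(V)
+\sum_i\big(\partial_i\Delta_jR^i(V)-(R^i)'(V)\partial_i\Delta_jV\big).
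\end{equation}
We complete the sequences $a_j$ and $r_j$ by
\[
a_J=u_J(0),\qquad r_J=\sum_{j\ge J}2^{j(d/2+1)}
\big(\|F_j\|_2+\beta\|\Delta_jV\|_2\big),
\]
so that $\sum_{j\le J}a_j\sim\cE_0$. Finally, set
\[
\kappa_j=2^jE_j+E_0,\qquad
\omega_K(m)=2^{-Km}\ \ (m\ge0),\qquad \omega_K(m)=2^{2md/p}\ \ (m\le0).
\]

\begin{prop}\label{two}
There is $\beta_*>0$ such that every solution $V\in C([0,T];\BB^{d/p})$ with
$\beta\le\beta_*$ satisfies, for all $j\le J$ and $K\ge1$,
\begin{align}
u_j&\le C(\kappa_ja_j+\kappa_j*r_j),\label{L}\\
r_j&\le C_K\sum_{k\le J}\omega_K(j-k)\,\beta_ku_k .\label{N}
\end{align}
\end{prop}

\begin{proof}
Inequality \eqref{N} is Lemma~\ref{nl} applied to the $R^i$, together with
$\|(R^0)'(V)\|_\infty\lesssim\beta$. For $j<J$, \eqref{L} follows from
Proposition~\ref{low}.

Let $j\ge J$ and $W=(W_1,W_2)=\Delta_jV$. By \eqref{W} and \eqref{N}, $W$ is
Lipschitz in time with values in $L^2$. Put
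$\Gamma=\|F_j\|_2+\beta\|W\|_2$. The equation gives
$\|(V,\nabla V,\partial_tV)\|_\infty\lesssim\beta$, and (H2) gives
$H(0)LW\cdot W\ge c|W_2|^2$. Multiplying \eqref{W} by $H(V)W$, we obtain
\[
\frac d{dt}\int H(V)W\cdot W\,dx+c\|W_2\|_2^2\lesssim\Gamma\|W\|_2 .
\]
With the constant matrices $A^i$ in place of $A^i(V)$, the right-hand side of
\eqref{W} has $L^2$ norm $O(2^j\Gamma)$. By \eqref{inj},
$\|\sA_{21}W_1\|_2\gtrsim2^j\|W_1\|_2$. Hence
\[
\frac d{dt}\,4^{-j}\!\int\sA_{21}W_1\cdot W_2\,dx+c\|W_1\|_2^2
\lesssim\|W_2\|_2^2+\Gamma\|W\|_2 .
\]
Add a small multiple of the second inequality to the first. The resulting
functional $\mathcal L\sim\|W\|_2^2$ satisfies
$\mathcal L'+2c\mathcal L\lesssim\Gamma\sqrt{\mathcal L}$. After decreasing $c$,
\begin{equation}\label{high}
\|\Delta_jV\|_2\lesssim E_0\|\Delta_jV_0\|_2
+E_0*\big(\|F_j\|_2+\beta\|\Delta_jV\|_2\big).
\end{equation}
Summing with the weights $2^{j(d/2+1)}$ gives \eqref{L} for the index $J$.
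\end{proof}

\begin{proof}[Proof of Theorem \ref{t0}]
\emph{Step 1: Smooth data.} We use the classical local theory
\cite[Theorems 2.1 and 2.2]{Ma}. A symmetrizable system with small data in
$H^\infty=\bigcap_sH^s$ has a local solution in $C^1([0,T];H^s)$ for all $s$.
This solution continues as long as it stays in a compact set of states and its
gradient stays bounded.

For such a solution put
\[
Y_j=\|u_j\|_{L^2(0,T)}+\|u_j\|_{L^\infty(0,T)},\qquad Y=\sum_{j\le J}Y_j,\qquad
\rho_j=\|r_j\|_{L^1(0,T)} .
\]
Since $u_j\lesssim2^{jd/2}\|V\|_2$ for $j<J$, the sum $Y$ is finite and
continuous in $T$. The kernels $\kappa_j$ are uniformly bounded in
$L^2\cap L^\infty$. So, as long as $Y\le\beta_*$, Young's inequality in
\eqref{L} and the Cauchy--Schwarz inequality in \eqref{N} give
\begin{equation}\label{Y}
Y_j\lesssim a_j+\rho_j,\qquad
\rho_j\lesssim Y\sum_{k\le J}\omega_1(j-k)Y_k .
\end{equation}
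Thus $Y\lesssim\cE_0+Y^2$, and $Y\lesssim\cE_0$ at $T=0$. If $\varepsilon_0$ is
small, a continuity argument shows that the solution is global, with
$Y+\sum_j\rho_j\lesssim\cE_0$. Taking $L^\infty$ and $L^1$ norms in time in
\eqref{l0}--\eqref{l2} and \eqref{high}, and summing over $j$, gives
\eqref{glob}.

\emph{Step 2: Density.} Data in $H^\infty$ are dense for the norm $\cE_0$. It
suffices to approximate $g=\sum_{|k|\le m}\Delta_kV_0$. Let $\phi$ be a Schwartz
function with compact spectrum and $\phi(0)=1$, and let
$\phi_\lambda=\phi(\lambda\,\cdot)$. Then $\phi_\lambda g\in H^\infty$. As
$\lambda\to0$, its spectrum stays in a fixed annulus and
$\phi_\lambda g\to g$ in $L^p$. For $j\ge J$, write
$\Delta_j(\phi_\lambda g)=\phi_\lambda\Delta_jg+[\Delta_j,\phi_\lambda]g$. The
first term tends to $\Delta_jg$ in $L^2$. Let $\frac1q=\frac12-\frac1p$, so that
$q\ge d$ by \eqref{p}. By \eqref{com}, the commutator maps $L^p$ to $L^2$ with
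norm $O(\|\nabla\phi_\lambda\|_q)=O(1)$, and $L^2$ to $L^2$ with norm
$O(\lambda)$. As $L^2\cap L^p$ is dense in $L^p$, the second term tends to $0$
in $L^2$.

\emph{Step 3: Uniqueness and passage to the limit.} Let $V$ and $\widetilde V$
be $C^1$ solutions on $[0,T]$, with bounded gradients and values in a compact
set of states. Their difference $\delta V$ satisfies
$\partial_t\delta V+\sum_iA^i(V)\partial_i\delta V=O(|\delta V|)$. Multiplying
by $e^{-|x-x_0|}H(V)\delta V$ gives
\[
\sup_{x_0}\int e^{-|x-x_0|}|\delta V(t,x)|^2\,dx
\le Ce^{Ct}\|\delta V(0)\|_\infty^2 .
\]
This proves uniqueness. Together with the uniform Lipschitz bound, it also shows
that the solutions with approximate data converge uniformly on each
$[0,T]\times\R^d$. The limit $V$ solves \eqref{sys} and vanishes at spatial
infinity, so $V=\sum_j\Delta_jV$. By Fatou's lemma it satisfies \eqref{glob} and
$Y\lesssim\cE_0$. By the equation and Lemma~\ref{nl}, each $\Delta_jV$ is
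Lipschitz in time with values in $L^{p_j}$. The $\widetilde L^\infty$ bound then
gives the stated continuity, and the equation gives $V\in C^1$.
\end{proof}

Proposition~\ref{two} and \eqref{Y} now apply to $V$ itself. With
$\rho_j=\|r_j\|_{L^1(\R_+)}$, we obtain
\begin{equation}\label{keep}
\|\beta\|_{L^2\cap L^\infty(\R_+)}+\sum_{j\le J}\rho_j\le C\cE_0,\qquad
\rho_j\le C\cE_0\sum_{k\le J}\omega_1(j-k)(a_k+\rho_k).
\end{equation}

\section{Sharp characterization of the large-time behavior}\label{s5}

Let $V$ be the solution of Theorem~\ref{t0}, with $\varepsilon_0$ small enough
(independently of $\sigma_1$). Throughout this section we assume
\begin{equation}\label{stand}
-\frac dp\le\sigma_1<\frac dp-1,\qquad
V_{2,0}^\ell\in\dot B^{\sigma_1+1}_{p,\infty}.
\end{equation}
The range of $\sigma_1$ is nonempty exactly when $d\ge2$ and $(d,p)\ne(2,4)$.
The indices $\sigma$ and $\sigma'$ are arbitrary subject to
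\[
\sigma>\sigma_1,\qquad \sigma'>\sigma_1+1 .
\]
The constants in the three theorems may depend on the data and on the indices,
but not on $t$.

\begin{theorem}[Upper bounds]\label{t1}
The estimates
\begin{equation}\label{up}
\|V_1(t)\|_{\BB^\sigma}\lesssim(1+t)^{-(\sigma-\sigma_1)/2},\qquad
\|V_2(t)\|_{\BB^{\sigma'}}\lesssim(1+t)^{-(\sigma'-\sigma_1+1)/2}
\end{equation}
hold for all $t\ge0$ if and only if
$V_{1,0}^\ell\in\dot B^{\sigma_1}_{p,\infty}$. For the necessity, it is enough
that the first estimate hold for one $\sigma$ and all large $t$.
\end{theorem}

\begin{theorem}[Asymptotic profile]\label{t2}
Let $V_{1,0}^\ell\in\dot B^{\sigma_1}_{p,\infty}$, and let $0<\alpha\le1$ with
$\alpha<\frac dp-1-\sigma_1$. Then, for $t\ge1$,
\[
\|(V_1-V_1^*)(t)\|_{\BB^\sigma}\lesssim t^{-(\sigma-\sigma_1+\alpha)/2},\qquad
\|(V_2-V_2^*)(t)\|_{\BB^{\sigma'}}\lesssim t^{-(\sigma'-\sigma_1+1+\alpha)/2}.
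\]
Moreover, $\|V(t)\|^h\le C_N(1+t)^{-N}$ for every $N$.
\end{theorem}

\begin{theorem}[Two-sided bounds]\label{t3}
There is $t_1>0$ such that
\begin{equation}\label{both}
\|V_1(t)\|_{\BB^\sigma}\sim(1+t)^{-(\sigma-\sigma_1)/2},\qquad
\|V_2(t)\|_{\BB^{\sigma'}}\sim(1+t)^{-(\sigma'-\sigma_1+1)/2}\qquad(t>t_1)
\end{equation}
if and only if $\Psi_0^\ell\in\cB^{\sigma_1}_{p,\infty}$. For the necessity, it
is enough that the first relation hold for one $\sigma$.
\end{theorem}

\begin{remark}
These statements contain Theorems 5.1--5.3 of \cite{SXZ}, where
$\sigma\le\frac dp+1$ and $\sigma'\le\frac dp$. The exponent $\alpha^*$ of that
paper equals $1$ if $\sigma_1<\frac dp-2$, and
$\frac dp-1-\sigma_1-\varepsilon$ otherwise, so it is an admissible $\alpha$.
Its Theorem 5.2 (read, as in its proof, with a multiplicative constant and with
$\sigma'>\sigma_1+1$) has $\alpha^*/2$ in place of $\alpha$ when
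$\sigma>\frac dp-1$ or $\sigma'>\frac dp-2$. Here the full gain holds for all
indices.
\end{remark}

Put
\[
\gamma=\frac dp-1-\sigma_1\in\Big(0,\frac{2d}p-1\Big],\qquad w_j(t)=1+4^jt .
\]
Under \eqref{stand},
\begin{equation}\label{data}
V_{1,0}^\ell\in\dot B^{\sigma_1}_{p,\infty}\iff
\Psi_0^\ell\in\dot B^{\sigma_1}_{p,\infty}\iff
\sup_{j\le J}2^{-j\gamma}a_j<\infty .
\end{equation}
For $j,k\le J$ and $0\le s\le t$, the weights satisfy
\begin{equation}\label{w}
w_j(t)\le w_j(s)w_j(t-s),\qquad w_j\le4^{(j-k)_+}w_k,\qquad
4^j(1+t)\le w_j\le1+t .
\end{equation}
By the second inequality, if $N\ge0$ and $0\le\tau\le2d/p$, then
\begin{equation}\label{slow}
\omega_{2N+1}(j-k)\,2^{k\tau}w_k^{-N}
\le2^{-\min(1,\,2d/p-\tau)|j-k|}\,2^{j\tau}w_j^{-N}.
\end{equation}
For $\tau=0$ and $\tau=\gamma$, the first factor on the right is $2^{-|j-k|}$.

\subsection{Sufficient conditions for decay}
All three sufficiency statements follow from one estimate.

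\begin{prop}\label{main}
Assume that $a_j\lesssim2^{j\gamma}$, and let $0<\alpha\le1$ with
$\alpha<\gamma$. Then, for every $N\ge0$ and all $t\ge0$, we have
$u_J\lesssim(1+t)^{-N}$ and, for $j<J$,
\begin{equation}\label{block}
2^{j\sigma_1}\|\Delta_j(V_1-V_1^*)\|_p
+(1+t)\,2^{j(\sigma_1+1)}\|\Delta_j(V_2-V_2^*)\|_p
\lesssim(1+t)^{-\alpha/2}w_j^{-N}.
\end{equation}
\end{prop}

\begin{proof}
Let $g_\theta=(1+t)^{-\theta}w_j^{-N}$. Uniformly in $j\le J$,
\begin{equation}\label{c}
k_j*g_\theta\lesssim g_\theta\quad(0\le\theta<1),\qquad
E_j*g_\theta\lesssim w_j^{-N}\ \text{ and }\ E_0*g_\theta\lesssim g_\theta
\quad(\theta>1).
\end{equation}
Indeed, the first inequality in \eqref{w} reduces this to $N=0$, at the price of
halving $c$. For $N=0$, split the integral at $t/2$ and use
$4^j(1+t)\le w_j$.

\emph{Step 1: An almost optimal bound.} Fix $0\le\mu<\frac12$, $N\ge0$ and
$\delta>0$, and put
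\[
e_j(t)=(2^{j\gamma}+\delta)(1+t)^{-\mu}w_j^{-N},\qquad
X(t)=\sup_{j\le J}u_j(t)/e_j(t).
\]
The function $X$ is locally bounded, because $\delta>0$. By \eqref{N} and
\eqref{slow}, $r_j\lesssim\beta Xe_j$. By \eqref{w},
$\kappa_ja_j\lesssim e_j$. Since $\kappa_j^2\le2k_j$, \eqref{c} gives
$\kappa_j^2*e_j^2\lesssim e_j^2$. The Cauchy--Schwarz inequality in \eqref{L}
therefore yields
\[
X(t)^2\le C+C\int_0^t\beta(s)^2X(s)^2\,ds ,
\]
with $C$ independent of $\delta$. By \eqref{keep} and Gr\"onwall's lemma, $X$ is
bounded independently of $t$ and $\delta$. Letting $\delta\to0$, we get
\begin{equation}\label{almost}
u_j\lesssim2^{j\gamma}(1+t)^{-\mu}w_j^{-N}\qquad
(j\le J,\ \ 0\le\mu<\tfrac12,\ \ N\ge0).
\end{equation}
For $j=J$ this is the first assertion.

\emph{Step 2: The nonlinearity is of higher order.} Let
$\nu=(\gamma-\alpha)/2>0$, and choose $\mu<\frac12$ so that
$\theta:=2\mu+\nu/2>1$. By \eqref{almost},
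$\beta_k\lesssim2^{k\gamma}(1+t)^{-\mu}$. By \eqref{w},
$2^{k\nu}\le w_k^{\nu/2}(1+t)^{-\nu/2}$. As $N$ in \eqref{almost} is arbitrary,
\[
\beta_ku_k\lesssim2^{k\nu}\,2^{k(\gamma+\alpha)}(1+t)^{-\theta}w_k^{-N}.
\]
Now $\gamma+\alpha\le2d/p$ and $\sum_{k\le J}2^{k\nu}<\infty$. So \eqref{N} and
\eqref{slow} give
\[
r_j\lesssim2^{j(\gamma+\alpha)}(1+t)^{-\theta}w_j^{-N}.
\]

\emph{Step 3: Conclusion.} Inserting this in \eqref{l1} and \eqref{l2}, and
using \eqref{c}, we find
\begin{align*}
2^{-j(\gamma+1)}|V_1-V_1^*|_j&\lesssim2^jE_j+E_0+2^{j\alpha}w_j^{-N},\\
2^{-j\gamma}|V_2-V_2^*|_j&\lesssim8^jE_j+E_0
+2^{j\alpha}\big(4^j+(1+t)^{-1}\big)w_j^{-N}.
\end{align*}
The left-hand sides equal $2^{j\sigma_1}\|\Delta_j(V_1-V_1^*)\|_p$ and
$2^{j(\sigma_1+1)}\|\Delta_j(V_2-V_2^*)\|_p$. Since
$2^j\le w_j^{1/2}(1+t)^{-1/2}$, $\alpha\le1$ and $N$ is arbitrary,
\eqref{block} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} and of sufficiency in Theorem \ref{t1}]
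By \eqref{data}, Proposition~\ref{main} applies. Sum \eqref{block} using
\eqref{sum}, with $s=\sigma-\sigma_1$ for the first term and
$s=\sigma'-\sigma_1-1$ for the second. For $t\ge0$ this gives
\begin{equation}\label{err}
\|V_1-V_1^*\|^\ell_\sigma\lesssim(1+t)^{-(\sigma-\sigma_1+\alpha)/2},\qquad
\|V_2-V_2^*\|^\ell_{\sigma'}\lesssim(1+t)^{-(\sigma'-\sigma_1+1+\alpha)/2}.
\end{equation}
Together with Lemma~\ref{char} and $\|V\|^h=u_J\lesssim(1+t)^{-N}$, this proves
\eqref{up}. By Lemma~\ref{heat}, $\|V^*(t)\|^h\lesssim e^{-ct}\|V_0\|^h$ for
$t\ge1$. Theorem~\ref{t2} follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t3}]
The upper bounds follow from \eqref{data} and \eqref{up}. Since
$\Psi_0^\ell\in\cB^{\sigma_1}_{p,\infty}$, for every large $t$ there is $j<J$
with $4^jt\sim1$ and $2^{j\sigma_1}\|\Delta_j\Psi_0\|_p\gtrsim1$. For this $j$,
Lemma~\ref{heat} gives
\[
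2^{j\sigma_1}\|\Delta_jV_1^*(t)\|_p\gtrsim1,\qquad
2^{j(\sigma_1-1)}\|\Delta_jV_2^*(t)\|_p\gtrsim1 .
\]
By \eqref{block}, replacing $V^*$ by $V$ changes these quantities by
$O(t^{-\alpha/2})$. So they remain bounded below for $t>t_1$, with $t_1$
independent of $\sigma$ and $\sigma'$. As $2^j\sim t^{-1/2}$, this single block
gives both lower bounds in \eqref{both}.
\end{proof}

\subsection{Necessary conditions for decay}\label{nec}

\begin{proof}[Proof of necessity in Theorem \ref{t1}]
In this proof $C$ depends only on the system, $p$ and $J$. Suppose that the
first estimate in \eqref{up} holds for one $\sigma$ and all large $t$. Let
$t_j=4^{-j}$. For all sufficiently negative $j$, this estimate and \eqref{stand}
give
\[
2^{-j}|V_1(t_j)|_j+|V_{2,0}|_j\le B\,2^{j\gamma}
\]
with some constant $B$. By Lemma~\ref{heat},
$|\Psi_0|_j\le C|V_1^*(t_j)|_j$. Hence, by \eqref{l1},
\[
a_j\le C\big(2^{-j}|\Psi_0|_j+|V_{2,0}|_j\big)
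\le CB\,2^{j\gamma}+C\big(2^j+e^{-ct_j}\big)a_j+C\rho_j .
\]
The middle term is absorbed when $j$ is sufficiently negative. Enlarging the
constant to cover the finitely many remaining indices, we obtain
\begin{equation}\label{back}
a_j\le B'2^{j\gamma}+C\rho_j\qquad(j\le J).
\end{equation}
For $\delta>0$, the number $Q=\sup_{j\le J}\rho_j/(2^{j\gamma}+\delta)$ is
finite. Insert \eqref{back} in \eqref{keep} and use \eqref{slow} with $N=0$.
This gives $Q\le C\varepsilon_0(B'+Q)$, so $Q\le B'$ once
$C\varepsilon_0\le\frac12$. Letting $\delta\to0$, we get
$\rho_j\le B'2^{j\gamma}$. Then $a_j\lesssim2^{j\gamma}$ by \eqref{back}, and
\eqref{data} concludes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t3}]
Suppose that the first relation in \eqref{both} holds for one $\sigma$. By
Theorem~\ref{t1}, the conditions \eqref{data} hold. Hence \eqref{err} holds, and
$\|V\|^h\lesssim(1+t)^{-N}$ for every $N$. The lower bound for
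$\|V_1\|_{\BB^\sigma}$ therefore passes to $\|V_1^*\|^\ell_\sigma$ for large
$t$. By Lemma~\ref{char}, $\Psi_0^\ell\in\cB^{\sigma_1}_{p,\infty}$.
\end{proof}

\appendix
\section{Analysis tools in Besov spaces}

We use two elementary inequalities. If $T$ is convolution with a Schwartz
function $h$, then
$[T,m]g(x)=\int h(y)\big(m(x-y)-m(x)\big)g(x-y)\,dy$. Hence
\begin{equation}\label{com}
\|[T,m]g\|_2\lesssim\big\||y|h\big\|_1\|\nabla m\|_q\|g\|_s,\qquad
\tfrac1q+\tfrac1s=\tfrac12 .
\end{equation}
All moments of positive order of the kernel of $S_l$ vanish. So, for $m$ smooth
with bounded derivatives, Taylor's formula gives
\begin{equation}\label{tay}
\|(1-S_l)m\|_q\lesssim2^{-lN}\|\nabla^Nm\|_q\qquad(N\ge1).
\end{equation}

\begin{lemma}\label{nl}
Assume \eqref{p}. Let $f$ be smooth near $0$, with $f(0)=0$ and $f'(0)=0$. Let
$V\in\BB^{d/p}$ be small, and use the notation \eqref{u}. Let $T_j$ denote
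$\Delta_j$ or $\partial_i\Delta_j$. Then, for every $K\ge1$,
\begin{align}
|f(V)|_j&\le C_K\sum_{k\le J}\omega_K(j-k)\beta_ku_k\qquad(j<J),\label{n1}\\
\sum_{j\ge J}2^{j(d/2+1)}\|T_jf(V)-f'(V)T_jV\|_2
&\le C_K\sum_{k\le J}\omega_K(J-k)\beta_ku_k .\label{n2}
\end{align}
The required smallness does not depend on $K$.
\end{lemma}

\begin{proof}
Put $b_k=|V|_k$ for all $k$, and $\beta_k=\beta$ for $k>J$. Then
$\sum_{l\le k}b_l\lesssim\beta_k$ and $\sum_l2^lb_l\le\beta$. We may assume
$\beta\le1$.

\emph{Step 1: Telescoping.} Summing $f(S_{k+1}V)-f(S_kV)$ over $k$ gives the
uniformly convergent series
\[
f(V)=\sum_{k\in\mathbb Z}m_k\Delta_kV,\qquad
m_k=\int_0^1f'(z_{k,\theta})\,d\theta,\qquad
z_{k,\theta}=S_kV+\theta\Delta_kV .
\]
By Bernstein's inequality, $\|z_{k,\theta}\|_\infty\lesssim\beta_k$ and
\[
\|\nabla^az_{k,\theta}\|_s\lesssim\sum_{l\le k}2^{l(a-d/s)}b_l
\lesssim2^{k(a-d/s)}\beta_k\qquad(a\ge1,\ s\ge p,\ as\ge d).
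\]
The chain rule bounds $|\nabla^Nf'(z)|$ by a sum of products
$\prod_i|\nabla^{a_i}z|$ with $a_i\ge1$ and $\sum_ia_i=N$. H\"older's inequality
with the exponents $s_i=Nq/a_i$ gives
\begin{equation}\label{m1}
\|m_k\|_\infty\lesssim\beta_k,\qquad
\|\nabla^Nm_k\|_q\lesssim2^{k(N-d/q)}\beta_k\qquad
(N\ge1,\ p\le q\le\infty,\ Nq\ge d).
\end{equation}
Using instead $\|\nabla^az_{k,\theta}\|_\infty\lesssim2^{k(a-1)}\beta$ for one
factor, and $\|V-z_{k,\theta}\|_\infty\lesssim\sum_{l\ge k}b_l$, we get
\begin{equation}\label{m2}
\|\nabla^Nm_k\|_\infty\lesssim2^{k(N-1)}\beta\quad(N\ge1),\qquad
\|m_k-f'(V)\|_\infty\lesssim2^{-k}\beta .
\end{equation}
Finally, for $|j-k|\ge3$, the supports of the Fourier transforms show that
\begin{equation}\label{sep}
\Delta_j(m_k\Delta_kV)=\Delta_j(\widetilde m\,\Delta_kV),\qquad
\widetilde m=(1-S_{\max(j,k)-2})m_k .
\end{equation}
Fix an integer $N_0\ge K+d+2$. We estimate $\widetilde m$ by \eqref{tay} with
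$N=N_0$.

\emph{Step 2: Low frequencies.} Let $j<J$. For every $k$ we have
$\|\Delta_kV\|_p\lesssim2^{-kd/p}b_k$. We claim that
\[
|m_k\Delta_kV|_j\lesssim\omega_K(j-k)\beta_kb_k .
\]
For $|j-k|\le2$, use $\|m_k\|_\infty\lesssim\beta_k$. For $k\le j-3$, use
\eqref{sep} and $\|\widetilde m\|_\infty\lesssim2^{-N_0(j-k)}\beta_k$. For
$k\ge j+3$, use \eqref{sep}, $\|\widetilde m\|_p\lesssim2^{-kd/p}\beta_k$, and
Bernstein's inequality from $L^{p/2}$ to $L^p$; this produces the factor
$2^{2(j-k)d/p}$. Now sum over $k$. The terms with $k\ge J$ contribute
$O(\omega_K(j-J)\beta_Ju_J)$, and \eqref{n1} follows.

\emph{Step 3: High frequencies.} Let $j\ge J$. Then
\[
T_jf(V)-f'(V)T_jV=\sum_k[T_j,m_k]\Delta_kV
+\sum_{|k-j|\le1}(m_k-f'(V))\Delta_kT_jV .
\]
By \eqref{m2}, the last sum is $O(\beta\|\Delta_jV\|_2)$ in $L^2$. It
contributes $O(\beta_Ju_J)$ to \eqref{n2}.

Define $q_k$ by $\frac1{q_k}=\frac12-\frac1{p_k}$. Condition \eqref{p} says
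precisely that $q_k\ge\max(p,d)$. So \eqref{m1} for $k<J$ and \eqref{m2} for
$k\ge J$ give, for all $N\ge1$,
\[
\|\nabla^Nm_k\|_{q_k}\|\Delta_kV\|_{p_k}\lesssim2^{k(N-1-d/2)}\beta_kb_k .
\]
The kernel $h$ of $T_j$ satisfies $\||y|h\|_1\lesssim1$ and
$\|h\|_1\lesssim2^j$. For $k\ge j-2$, apply \eqref{com} and the last display
with $N=1$. For $k\le j-3$, we have $T_j\Delta_k=0$, so the commutator equals
$T_j(\widetilde m\,\Delta_kV)$; apply the last display with $N=N_0$. In both
cases
\[
\|[T_j,m_k]\Delta_kV\|_2\lesssim2^{-(N_0-1)(j-k)_+}\,2^{-kd/2}\beta_kb_k .
\]
Multiply by $2^{j(d/2+1)}$ and sum over $j\ge J$. The result is
$O(2^k\beta b_k)$ if $k\ge J$, and $O(2^{-K(J-k)}\beta_kb_k)$ if $k<J$. Summing
over $k$ proves \eqref{n2}.
\end{proof}

\end{document}
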